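\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lc}{\lambda_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Eigenvalue asymptotics and critical coupling\\ for Yang--Mills matrix Hamiltonians}
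\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger operator with the potential $\sum_{i<j}|[X_i,X_j]|^2-\lambda|X|$ on $d\ge2$ copies of a compact simple Lie algebra; for $\lambda=0$ it describes spatially constant Yang--Mills fields. We compute the critical coupling at which a discrete spectrum gives way to one unbounded from below. For all subcritical couplings we find the leading term of the eigenvalue counting function, including its constant, for every algebra and every $d$, both in the full space and for gauge-invariant states. For instance, the $\su(2)$ model with $d=3$ has asymptotically $E^{9/2}\ln E/(5040\pi)$ gauge-invariant levels below $E$.
\end{abstract}

\section{Introduction}\label{s:intro}

A quantum particle can be confined by valleys through which a classical one escapes, and Weyl's formula may then give no information about its eigenvalues. The standard example, the potential $x^2y^2$, was put to B.~Simon by Goldstone and Jackiw as a simplified version of the Hamiltonian of constant Yang--Mills fields; see \cite{Si22} for the history. The full Hamiltonian also governs the low-lying spectrum of gauge theory on a small torus \cite{Lu83} and the regularized bosonic membrane \cite{Ho82}. Its spectrum has been known to be discrete since 1983 \cite{Si83a,Lu83}, and the eigenvalue asymptotics of the simplified model were found in the same year \cite{Si83b}. For the Yang--Mills Hamiltonian itself they have, to our knowledge, remained undetermined when the phase space volume is infinite, and also for the gauge-invariant states, which are the physical ones.

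This paper solves that problem, and does so in the presence of a negative term strong enough to compete with the confinement. Let $\g$ be a compact simple Lie algebra of dimension $q$ and rank $r$ with an invariant scalar product, and let $G$ be its connected adjoint group. On $\su(N)$ we use $|X|^2=-2\tr X^2$. For $d\ge2$ and $\lambda\ge0$ we consider
\begin{equation}\label{operator}
H(\lambda)=-\Delta+V(X)-\lambda|X|\,,\qquad V(X)=V_d(X):=\sum_{1\le i<j\le d}|[X_i,X_j]|^2\,,
\end{equation}
on $L^2(\g^d)$, and we put $n:=dq$. The operator is essentially self-adjoint on $C_0^\infty$ by \cite[Thm.~X.38]{RS75}. It commutes with the simultaneous action of $G$ on $X_1,\dots,X_d$. When the spectrum is discrete, $\cN(E)$ denotes the number of eigenvalues below $E$, and $\cN_0(E)$ the same number in the subspace of $G$-invariant functions.

Our starting point is the idea of Exner and Barseghyan \cite{EB12}, who treated the potential $|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$. After localization, the cross section of a valley becomes an oscillator. Its ground-state energy grows along the valley at the same rate as the negative term, and so it fixes a critical coupling, below which the negative term can be absorbed. In Sec.~\ref{s:discrete} we apply this to (\ref{operator}) and obtain $\lc$ from the root system. The main results are Theorems~\ref{th:full} and~\ref{th:singlet}. They give the leading terms of $\cN$ and $\cN_0$ for all $\lambda<\lc$, with the following orders of growth.
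\begin{center}
\begin{tabular}{l|ll}
 & $\cN(E)$ & $\cN_0(E)$\\ \hline
$\su(2)$, $d=2$ & $E^{6}$ & $E^{3}$\\
$\su(2)$, $d=3$ & $E^{15/2}$ & $E^{9/2}\ln E$\\
$\su(2)$, $d=4$ & $E^{9}\ln E$ & $E^{27/4}$\\
$\su(3)$, $d=2$ & $E^{15}$ & $E^{6}\ln E$\\
$\su(3)$, $d=3$ & $E^{18}\ln E$ & $E^{12}$\\
any other $\g$, $d=2$ & $E^{3(q+r)/2}$ & $E^{3q/4}$\\
all remaining cases & $E^{3dq/4}$ & $E^{3(d-1)q/4}$
\end{tabular}
\end{center}

Some parts of this picture have precedents. Austing and Wheater \cite{AW01a,AW01b}, following \cite{KS98}, determined when $\int e^{-V}\D X$ is finite. In those cases the formula for $\cN$ at $\lambda=0$ is Weyl's law and follows from \cite[Thm.~2]{CFL25}. That the invariant heat trace should be governed by the integral with $d+1$ matrices is known from formal high-temperature expansions \cite{KNT07}. Non-Weyl asymptotics were obtained for separately homogeneous potentials in \cite{Ro82,Si83b,So85,CFL25}. For general polynomials there are two-sided estimates in terms of a volume \cite{Fe83}, and conjectural formulas checked on classes of examples \cite{BL06}. The difficulty specific to (\ref{operator}) is that the valleys follow the cone of commuting tuples. For $r\ge2$ this cone has singular strata, along which some of the transverse frequencies vanish and a smaller Yang--Mills model appears.

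\section{Discreteness of the spectrum}\label{s:discrete}

We first describe the cross sections of the valleys; these oscillators are familiar from \cite{Lu83,dWLN89}. Fix a maximal abelian subalgebra $\ft$ and write $\fm:=\ft^\perp=\bigoplus_\alpha\g_\alpha$. Here and below $\alpha$ runs over the $m=(q-r)/2$ positive roots. Each $\g_\alpha$ is a plane, on which $\ad a$, $a\in\ft$, acts as $\alpha(a)$ times the rotation by a right angle. Every zero of $V$ is $G$-conjugate to some $z\in\ft^d$, and for such $z$ we put
$$
\omega_\alpha(z):=\Bigl(\sum_{i=1}^d\alpha(z_i)^2\Bigr)^{1/2}.
$$
We have $V=|F|^2$ with $F(X):=([X_i,X_j])_{i<j}$, and
\begin{equation}\label{expand}
F(X+y)=F(X)+L_Xy+F(y)\,,
\end{equation}
where $L_Xy$ is bilinear. Let $Q_X(y):=|L_Xy|^2$. For $z\in\ft^d$, Lagrange's identity gives
\begin{equation}\label{Q}
Q_z(y)=\sum_\alpha\Bigl(\omega_\alpha(z)^2\sum_i|y_i^\alpha|^2-\Bigl|\sum_i\alpha(z_i)y_i^\alpha\Bigr|^2\Bigr),
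\end{equation}
where $y_i^\alpha$ is the component of $y_i$ in $\g_\alpha$. Thus each root contributes the eigenvalue $\omega_\alpha(z)^2$ with multiplicity $2(d-1)$, and $Q_z$ vanishes on the remaining
$$
D:=dr+2m
$$
dimensions. Throughout, $C$ and $c$ denote positive constants which may change from line to line.

\subsection{The subcritical case}

The spectral threshold of $-\Delta+Q_z$ equals $2(d-1)\sum_\alpha\omega_\alpha(z)$. This leads us to define
\begin{equation}\label{crit}
\lc:=2(d-1)\min\Bigl\{\sum_\alpha\omega_\alpha(z):\ z\in\ft^d,\ |z|=1\Bigr\}>0\,.
\end{equation}

\begin{theorem}\label{th:sub}
For $0\le\lambda<\lc$ the operator $H(\lambda)$ is bounded from below and has purely discrete spectrum.
\end{theorem}

\begin{proof}
Take a real $\chi\in C_0^\infty$ supported in the unit ball with $\|\chi\|=1$. For $u\in C_0^\infty$ put $u_X:=\chi(\cdot-X)u$. The localization formula reads
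\begin{equation}\label{IMS}
\int\langle u_X,H(0)u_X\rangle\,\D X=\langle u,H(0)u\rangle+\|\nabla\chi\|^2\|u\|^2 .
\end{equation}
For $|y|\le1$ and $\eta\in(0,1)$ we infer from (\ref{expand}) that
$$
V(X+y)\ge(1-\eta)|F(X)+L_Xy|^2-C_\eta\,,\qquad V(X+y)\ge\tfrac12V(X)-C(1+|X|^2)\,.
$$
In an eigenbasis of $L_X^*L_X$, the operator $-\Delta_y+|F(X)+L_Xy|^2$ is a sum of shifted harmonic oscillators and non-negative terms. It is therefore bounded below by $\nu(X):=\tr(L_X^*L_X)^{1/2}$. Consequently,
$$
\langle u_X,H(0)u_X\rangle\ge\max\bigl\{(1-\eta)\nu(X)-C_\eta,\ \tfrac12V(X)-C(1+|X|^2)\bigr\}\|u_X\|^2 .
$$
Choose $\lambda'$ and $\eta$ so that $\lambda<\lambda'<(1-\eta)\lc$. The function $\nu$ is continuous, $G$-invariant and homogeneous of degree one, and by (\ref{Q}) it is at least $\lc|X|$ at the zeros of $V$. Hence $(1-\eta)\nu(X)\ge\lambda'|X|$ in a conic neighbourhood of these zeros, while outside it $V(X)\ge c|X|^4$. The maximum above is thus at least $\lambda'|X|-C$, and (\ref{IMS}) yields $H(0)\ge\lambda'|X|-C$. Since also $H(0)\ge-\Delta$, we obtain
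$$
H(\lambda)\ge(1-\lambda/\lambda')H(0)-C\ge c(-\Delta+|X|)-C\,,
$$
and the claim follows from the minimax principle.
\end{proof}

\subsection{The supercritical case}

The value (\ref{crit}) cannot be increased.

\begin{proposition}
For $\lambda>\lc$ the operator $H(\lambda)$ is unbounded from below, and so is its restriction to $G$-invariant functions.
\end{proposition}

\begin{proof}
Let $z$ be a minimizer in (\ref{crit}). There is a normalized $\phi\in C_0^\infty$ with $\mu:=\langle\phi,(-\Delta+Q_z)\phi\rangle<\lambda$. Put $u_R(X):=R^{n/4}\phi(R^{1/2}(X-Rz))$. By (\ref{expand}) we have $V(Rz+R^{-1/2}y)=RQ_z(y)+O(1)$ on the support of $\phi$, so that
$$
\langle u_R,H(\lambda)u_R\rangle=(\mu-\lambda)R+O(1)\to-\infty\qquad\text{as }R\to\infty\,.
$$
The invariant function $(\int_G|u_R(gX)|^2\D g)^{1/2}$, with $\D g$ the normalized Haar measure, has the same norm and potential energy as $u_R$. By the Schwarz inequality its kinetic energy is not larger.
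\end{proof}

\begin{remark}
The sum in (\ref{crit}) is a concave function of the matrix $\sum_iz_i\otimes z_i$, so one may take $z=(a,0,\dots,0)$. It is then linear in $a$ on the Weyl chamber, and the minimum is attained on an edge. For $\su(N)$ the edges give the values $(Nj(N-j)/2)^{1/2}$, $1\le j<N$, whence $\lc=(d-1)\sqrt{2N(N-1)}$. We do not discuss the case $\lambda=\lc$.
\end{remark}

\section{Spectral asymptotics}\label{s:asympt}
\setcounter{equation}{0}

We divide the pairs $(\g,d)$ into three classes. A pair is of \emph{power type} if $d=2$ or $(\g,d)=(\su(2),3)$. It is \emph{logarithmic} if it is $(\su(2),4)$ or $(\su(3),3)$, and \emph{classical} otherwise. For classical pairs we put $J_d:=\int e^{-V_d}\,\D X$, and for the logarithmic ones
\begin{equation}\label{J}
J_4:=4\pi^6\quad(\g=\su(2))\,,\qquad J_3:=\frac{512\,\pi^{13}}{9\sqrt3}\quad(\g=\su(3))\,.
\end{equation}
We also need the constant $\kappa$ in Weyl's integration formula for invariant functions,
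\begin{equation}\label{weyl}
\int_\g f\,\D X=\kappa\int_\ft f(a)\prod_\alpha\alpha(a)^2\,\D a\,.
\end{equation}
It equals the volume of $G/T$, where $T$ is the maximal torus, divided by the order of the Weyl group. Inserting a Gaussian gives $\kappa=2\pi$ for $\su(2)$ and $\kappa=16\pi^3/3$ for $\su(3)$; in both cases the roots have unit length.

\begin{theorem}\label{th:full}
Let $0\le\lambda<\lc$. As $E\to\infty$, the following holds.

\noindent{\rm(a)} For pairs of power type,
$$
\cN(E)\sim\frac{\kappa\,E^{3D/2}}{(4\pi)^{D/2}\,\Gamma(\frac{3D}2+1)}\int_{\ft^d}e^{\lambda|z|}\prod_\alpha\frac{\omega_\alpha(z)^2}{(2\sinh\omega_\alpha(z))^{2d-2}}\,\D z\,.
$$
{\rm(b)} For $(\su(2),4)$ and $(\su(3),3)$, respectively,
$$
\cN(E)\sim\frac{3}{2^{12}\,9!}\,E^9\ln E\,,\qquad\cN(E)\sim\frac{\pi}{2^{17}\,3\sqrt3\;18!}\,E^{18}\ln E\,.
$$
{\rm(c)} For classical pairs $J_d$ is finite and
$$
\cN(E)\sim\frac{J_d\,E^{3n/4}}{(4\pi)^{n/2}\,\Gamma(\frac{3n}4+1)}\,.
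$$
\end{theorem}

The proof rests on estimates of the volume of the valleys and on a heat kernel bound, which we derive first.

\subsection{Volume of the valleys}

Let $v(R):=\vol\{X\in\g^d:\ V(X)\le1,\ |X|\le R\}$. The first assertion below is the convergence theorem of \cite{AW01a,AW01b}, where an induction over subalgebras is also used. We prove it because the same local estimate is needed for the second one.

\begin{proposition}\label{pr:vol}
For classical pairs $v$ is bounded. For logarithmic pairs $v(2R)-v(R)$ is bounded and
$$
v(R)\sim\frac{J_d}{\Gamma(\frac n4+1)}\,\ln R\qquad\text{as }R\to\infty\,.
$$
\end{proposition}

\begin{proof}
For the moment allow $\g$ to be any compact semisimple algebra. Let $\Phi_\g(\eps)$ and $\Psi_\g(\eps)$ be the volumes of the parts of $\{V\le\eps^2\}$ lying in the ball $|Y|\le1$ and in the shell $1\le|Y|\le2$; for the zero algebra $\Phi=1$. By homogeneity,
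\begin{equation}\label{dyadic}
v(2R)-v(R)=R^n\Psi_\g(R^{-2})\,,\qquad\Phi_\g(\eps)=\sum_{j\ge1}2^{-jn}\Psi_\g(4^j\eps)\,.
\end{equation}

Let $z\ne0$ be a commuting tuple, which we may take in $\ft^d$. Write its centralizer as $\fl=\fc\oplus\fs$, with $\fc$ the centre and $\fs$ semisimple. The potential is invariant under rotations of the index $i$. After a generic rotation, $\fl$ is the centralizer of $z_1$ alone, so $\ad z_1$ is invertible on $\fl^\perp$. Then
$$
Y=e^{\ad\xi}(P_1,P_2+w_2,\dots,P_d+w_d)\,,\qquad\xi,w_j\in\fl^\perp,\quad P_i\in\fl\,,
$$
defines coordinates in a small neighbourhood $U_z$ of $z$. Denote by $S$ the $\fs^d$-component of $P$; it vanishes at $z$, and we may assume $|S|<1$ in $U_z$.

Suppose $Y\in U_z$ and $V(Y)\le\eps^2\le1$. The $\fl^\perp$-component of $[P_1,P_j+w_j]$ is $[P_1,w_j]$, hence $|w|\le C\eps$. The $\fl$-component of $[P_i+w_i,P_j+w_j]$ is $[S_i,S_j]+O(|w|^2)$, hence $V(S)\le C\eps^2$. For $0<\delta\le1$ it follows that
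\begin{equation}\label{local}
\vol\{Y\in U_z:\ V\le\eps^2,\ |S|\le\delta\}\le C\eps^{(d-1)\codim\fl}\,\delta^{d\dim\fs}\,\Phi_\fs(C\eps/\delta^2)\,.
\end{equation}
For small $\eps$, a fixed finite family of the sets $U_z$ covers the part of $\{V\le\eps^2\}$ in the shell.

For each centralizer $\fl=\fc\oplus\fs$ of an element of $\ft$, including $\fl=\g$, put
$$
\theta_\g(\fl):=(d-1)\codim\fl+\tfrac d2\dim\fs\,.
$$
We claim that, as $\eps\to0$,
\begin{equation}\label{induct}
\Psi_\g(\eps)=O(\eps^\theta)\ \text{ if }\theta<\min_{\fl\ne\g}\theta_\g(\fl)\,,\qquad
\Phi_\g(\eps)=O(\eps^\theta)\ \text{ if }\theta<\min_{\fl}\theta_\g(\fl)\,.
\end{equation}
This follows by induction on the rank. If $\fl_1$ is a centralizer in $\fs$, then $\fc\oplus\fl_1$ is one in $\g$, and $\theta_\g(\fc\oplus\fl_1)=(d-1)\codim\fl+\theta_\fs(\fl_1)$. Hence (\ref{local}) and the bound for $\Phi_\fs$ give the bound for $\Psi_\g$. The latter gives the bound for $\Phi_\g$ by (\ref{dyadic}), because $\theta_\g(\g)=n/2$.

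Now let $\g$ be simple. Up to conjugation, a proper centralizer $\fl$ is obtained by deleting $k=\dim\fc\ge1$ nodes of the Dynkin diagram. If $\mu$ is the number of positive roots not belonging to $\fl$, then
$$
2\theta_\g(\fl)-n=2\mu(d-2)-dk\,.
$$
The sum of the simple roots along a path in the diagram is a root. Counting the paths with at least one end at a deleted node, we find $\mu/k\ge(2r-k+1)/2\ge(r+1)/2$. Therefore $2\theta_\g(\fl)>n$ in each of the following cases: $d\ge5$; $d=4$ and $r\ge2$; $d=3$ and $r\ge3$; $d=3$, $r=2$ and $k=1$. For $d=3$ and $r=k=2$ we have $\mu=m$, and the inequality holds unless $m=3$, that is, unless $\g=\su(3)$. So for every classical pair (\ref{induct}) holds for $\Psi_\g$ with some $\theta>n/2$, and $v$ is bounded by (\ref{dyadic}).

For the logarithmic pairs we have $n=2D$. Let $\mathcal C$ be the set of commuting tuples with abelian centralizer. The above coordinates show that $\mathcal C$ is a manifold of dimension $D$, and by (\ref{Q}) the form $Q_Y$ is positive definite on its normal space at $Y$. The map $G/T\times\ft^d\ni(g,z)\mapsto gz$ has Jacobian $\prod_\alpha\omega_\alpha^2$. As in (\ref{weyl}), the surface measure of $\mathcal C$ therefore acts on invariant functions as $\kappa\prod_\alpha\omega_\alpha^2\,\D z$. In a tubular neighbourhood we have $V(Y+\eps w)=\eps^2Q_Y(w)+O(\eps^3)$. Let $\zeta$ be a continuous invariant function vanishing near the commuting tuples of the shell which are not in $\mathcal C$. Then
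\begin{equation}\label{tube}
\lim_{\eps\to0}\eps^{-D}\int_{1\le|Y|\le2,\,V\le\eps^2}\zeta\,\D Y=\frac{\pi^{D/2}\kappa}{\Gamma(\frac D2+1)}\int_{1\le|z|\le2}\zeta\prod_\alpha\omega_\alpha^{4-2d}\,\D z\,.
\end{equation}

For $\su(2)$ all nonzero commuting tuples lie in $\mathcal C$, and we can take $\zeta=1$. For $(\su(3),3)$ the other ones have $\fs=\su(2)$ and $\codim\fl=4$. With $d=3$, (\ref{local}) gives $\Psi_{\su(2)}(\eps)\le C\eps^4$, and then (\ref{dyadic}) gives $\Phi_{\su(2)}(\eps)\le C\eps^4$ for all $\eps>0$. The right-hand side of (\ref{local}) is thus at most
$$
C\eps^8\delta^9(\eps/\delta^2)^4=C\delta\,\eps^{12}=C\delta\,\eps^D .
$$
In such a chart, a commuting tuple with $S\ne0$ has abelian centralizer. Hence the sets $\{|S|<\delta\}$ in finitely many of these charts cover the commuting tuples of the shell outside $\mathcal C$. Letting $\zeta$ increase to one and $\delta\to0$, we conclude that (\ref{tube}) holds with $\zeta=1$ in this case too.

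The integrand on the right of (\ref{tube}) is homogeneous of degree $-dr$. Denoting by $I$ its integral over the unit sphere of $\ft^d$, we get from (\ref{dyadic})
$$
\lim_{R\to\infty}\bigl(v(2R)-v(R)\bigr)=\frac{\pi^{D/2}\kappa I\ln2}{\Gamma(\frac n4+1)}\,.
$$
It remains to check that $\pi^{D/2}\kappa I=J_d$. For $(\su(2),4)$ we have $D=6$ and $I=2\pi^2$. For $(\su(3),3)$ we have $D=12$, and we use the values $a,b\in\R^3$ of the simple roots on $z$ as coordinates. Then $\D z=(2/\sqrt3)^3\D a\,\D b$, and by homogeneity
$$
I=\frac8{3\sqrt3}\int_{1\le|a|\le e}\frac{\D a}{|a|^2}\int_{\R^3}\frac{\D b}{|b|^2|a+b|^2}=\frac8{3\sqrt3}\int_{1\le|a|\le e}\frac{\pi^3\,\D a}{|a|^3}=\frac{32\pi^4}{3\sqrt3}\,.
$$
Both values agree with (\ref{J}).
\end{proof}

We will use the proposition in the following form. Put $\ell(h):=1$ for classical pairs and $\ell(h):=\ln(1/h)$ for logarithmic ones.

\begin{lemma}\label{le:int}
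Let $(\g,d)$ be classical or logarithmic, and let $f_h$, $0<h\le1$, be measurable functions on $\g^d$ such that
\begin{enumerate}
\item[\rm(i)] $|f_h(X)|\le C_M(1+V(X)+h|X|)^{-M}$ for every $M$;
\item[\rm(ii)] $f_h(X)-e^{-V(X)}\to0$ whenever $h\to0$ and $X$ varies so that $h|X|\to0$ and $V(X)$ stays bounded.
\end{enumerate}
Then $\int f_h\,\D X\sim J_d\,\ell(h)$ as $h\to0$.
\end{lemma}

\begin{proof}
We have $\vol\{V\le u,\,|X|\le R\}=u^{n/4}v(Ru^{-1/4})$. In the classical case $(1+V)^{-M}$ is thus integrable for $M>n/4$, and dominated convergence applies.

In the logarithmic case fix $u\ge1$. The set $\{V\le2^j,\,h|X|\le2^j\}$ has volume at most $C2^{jn/4}(j+\ell(h))$. By (i), the region where $V>u$ or $h|X|>u$ therefore contributes at most $Cu^{-1}\ell(h)$ for small $h$. The region $\{V\le u,\ 1/\ell(h)\le h|X|\le u\}$ has volume $o(\ell(h))$. In the remaining region $f_h=e^{-V}+o(1)$ uniformly, so its contribution divided by $\ell(h)$ tends to
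$$
\frac{J_d}{\Gamma(\frac n4+1)}\int_0^ue^{-s}\,\D(s^{n/4})\,.
$$
Finally we let $u\to\infty$.
\end{proof}

\subsection{Heat kernel bounds}

Let $0<t\le1$ and $h:=t^{3/4}$. The dilation by $t^{1/4}$ commutes with $G$ and transforms $tH(\lambda)$ into
$$
H_h:=-h^2\Delta+W\,,\qquad W(X):=V(X)-\lambda h|X|\,.
$$
By Theorem~\ref{th:sub}, for each $\lambda<\lc$ these operators are bounded below uniformly in $h$. We write the integral kernel of $e^{-H_h}$ as $h^{-n}k_h(X,X')$. Since $W$ has a linear lower bound, the kernel is continuous, has the semigroup property, and is given by the Feynman--Kac formula \cite{BLM04},
\begin{equation}\label{FK}
k_h(X,X+hy)=(4\pi)^{-n/2}e^{-|y|^2/4}\;\mathbb E\exp\Bigl(-\int_0^1W\bigl(X+h(sy+b_s)\bigr)\,\D s\Bigr).
\end{equation}
Here $b$ is the Brownian bridge from $0$ to $0$ associated with $\Delta$. The variable $\beta:=\max_s|b_s|$ has a Gaussian tail, and $W\ge-\lambda h|\cdot|$. We may therefore pass to the limit under the expectation whenever $h|X|$ and $y$ stay bounded.

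The next lemma converts the zero-point energy estimate of Sec.~\ref{s:discrete} into decay along the valleys.

\begin{lemma}\label{le:kernel}
Let $0\le\lambda<\lc$. There is a $c>0$ such that for every $M$, all $g\in G$ and $0<h\le1$,
$$
0\le k_h(X,gX)\le C_M\,(1+V(X)+h|X|)^{-M}\,e^{-c|gX-X|^2/h^2}.
$$
\end{lemma}

\begin{proof}
Choose $p>1$ so close to one that $\lambda_1:=p\lambda+p-1<\lc$, and let $p'$ be the conjugate exponent. Then $W=W_1/p+W_2/p'$ with
$$
W_1:=V-\lambda_1h|X|\,,\qquad W_2:=V+h|X|\,.
$$
H\"older's inequality in (\ref{FK}) gives $k_h\le(k^{(1)})^{1/p}(k^{(2)})^{1/p'}$, where $k^{(j)}$ corresponds to $W_j$. By the Schwarz inequality and invariance, $k^{(j)}(X,gX)\le k^{(j)}(X,X)$.

Let $K_\tau$ be the kernel of $e^{-\tau H_1}$, where $H_1:=-h^2\Delta+W_1$. As $\lambda_1$ is subcritical, we have $H_1\ge-C$, and for $0<\tau\le1$
$$
K_1(X,X)=\bigl\langle K_{\tau/2}(X,\cdot),e^{-(1-\tau)H_1}K_{\tau/2}(X,\cdot)\bigr\rangle\le CK_\tau(X,X)\,.
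$$
Dropping $V$ in the Feynman--Kac formula we get $K_\tau(X,X)\le C(\tau h^2)^{-n/2}e^{\tau\lambda_1h|X|}$. The choice $\tau=(1+h|X|)^{-1}$ yields
$$
k^{(1)}(X,X)\le C(1+h|X|)^{n/2}.
$$

Since $W_2\ge0$, we have $k^{(2)}(X,gX)\le e^{-|gX-X|^2/4h^2}$. Moreover, (\ref{expand}) shows that $X':=X+hb_s$ satisfies $V(X)\le C(V(X')+h^2|X'|^2\beta^2+\beta^4)$, and clearly $h|X|\le h|X'|+\beta$. Hence
$$
\Lambda:=1+V(X)+h|X|\le C(1+\beta)^4\bigl(1+W_2(X')\bigr)^2 .
$$
This implies, for every $M$,
$$
k^{(2)}(X,X)\le C\,\mathbb E\exp\bigl(-c\Lambda^{1/2}(1+\beta)^{-2}\bigr)\le C_M\Lambda^{-M}\,\mathbb E(1+\beta)^{4M}.
$$
The geometric mean of the two bounds for $k^{(2)}$, combined with the bound for $k^{(1)}$, proves the claim.
\end{proof}

\subsection{Counting the eigenvalues}

We use Karamata's theorem \cite[Thm.~1.7.1]{BGT87}. If a semibounded operator with discrete spectrum has heat trace asymptotic to $Ct^{-a}|\ln t|^b$ as $t\to0$, then its counting function is asymptotic to $CE^a(\ln E)^b/\Gamma(a+1)$.

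\begin{proof}[Proof of Theorem~\ref{th:full}]
We have to find the behaviour of
$$
Z(t):=\tr e^{-tH(\lambda)}=h^{-n}\int k_h(X,X)\,\D X\,.
$$
For classical and logarithmic pairs we apply Lemma~\ref{le:int} to $f_h(X)=(4\pi)^{n/2}k_h(X,X)$. Condition (i) is Lemma~\ref{le:kernel}. Condition (ii) follows from (\ref{FK}), because by (\ref{expand})
\begin{equation}\label{freeze}
W(X+hy)-V(X)\to0
\end{equation}
uniformly for bounded $y$ in the regime described there. Thus $Z(t)\sim(4\pi)^{-n/2}J_d\,t^{-3n/4}\ell(h)$. Since $\ln(1/h)=\frac34|\ln t|$, this proves (b) and (c).

For pairs of power type we apply (\ref{weyl}) to the variable $X_1$ and substitute
$$
X=z/h+hy\,,\qquad z\in\ft^d,\quad y\in\mathcal Y:=\{0\}\times\fm^{d-1}.
$$
The result is
\begin{equation}\label{slice}
Z(t)=\kappa\,h^{-2D}\int_{\ft^d}\int_{\mathcal Y}k_h(X,X)\prod_\alpha\alpha(z_1)^2\,\D y\,\D z\,.
\end{equation}
We have $F(X)=L_zy+h^2F(y)$. If $d=2$, then $F(y)=0$. If $\g=\su(2)$, the components of $F(y)$ lie in $\ft$ and those of $L_zy$ in $\fm$. In either case $V(X)\ge Q_z(y)$, and also $h|X|\ge|z|$. Lemma~\ref{le:kernel} therefore bounds the integrand in (\ref{slice}) by
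$$
C_M(1+|z|)^{-M}(1+Q_z(y))^{-M}\prod_\alpha\alpha(z_1)^2 .
$$
From (\ref{Q}) we find
\begin{equation}\label{det}
\bigl(\det Q_z|_{\mathcal Y}\bigr)^{1/2}=\prod_\alpha\alpha(z_1)^2\,\omega_\alpha^{2d-4}.
\end{equation}
The integral of the majorant over $y$ is thus $C(1+|z|)^{-M}\prod_\alpha\omega_\alpha^{4-2d}$. The last product equals $1$ for $d=2$ and $|z|^{-2}$, $z\in\R^3$, for $(\su(2),3)$. So the majorant is integrable for large $M$.

As $h\to0$ we have
\begin{equation}\label{osc}
W(z/h+hy')\to Q_z(y')-\lambda|z|
\end{equation}
locally uniformly in $y'\in\g^d$. By (\ref{FK}), $k_h(X,X)$ tends to $e^{\lambda|z|}p_z(y,y)$, where $p_z$ is the kernel of $\exp(\Delta-Q_z)$. For almost all $z$, the operator $-\Delta+Q_z$ consists of $D$ free directions and of oscillators $-\partial^2+\omega_\alpha^2x^2$, each with heat trace $(2\sinh\omega_\alpha)^{-1}$. By (\ref{det}), the orthogonal projection of $\mathcal Y$ onto the oscillator directions has Jacobian $\prod_\alpha\alpha(z_1)^2\omega_\alpha^{-2}$. Hence
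$$
\prod_\alpha\alpha(z_1)^2\int_{\mathcal Y}p_z(y,y)\,\D y=(4\pi)^{-D/2}\prod_\alpha\frac{\omega_\alpha^2}{(2\sinh\omega_\alpha)^{2d-2}}\,.
$$
Dominated convergence in (\ref{slice}), together with $h^{-2D}=t^{-3D/2}$, now gives (a).
\end{proof}

\begin{remark}
For $\su(2)$ the integral in (a) is evaluated by expanding in exponentials. With $\zeta$ now denoting the Riemann zeta function, at $\lambda=0$ we obtain
$$
\cN(E)\sim\frac{\zeta(3)}{7680}\,E^6\quad(d=2)\,,\qquad\cN(E)\sim\frac{8\,(\zeta(2)-\zeta(4))}{15!!\;\pi}\,E^{15/2}\quad(d=3)\,.
$$
For a semisimple algebra the heat trace of $H(0)$ is the product of those of the simple factors. The proof above thus determines the asymptotics in that case as well.
\end{remark}

\section{Gauge-invariant states}\label{s:singlet}

Projecting onto invariant functions introduces an integration over $G$, and near the identity the group variable behaves as one more matrix. The behaviour of $\cN_0$ is therefore decided by the class of the pair $(\g,d+1)$. We denote by $|G|$ the Riemannian volume of $G$.

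\begin{theorem}\label{th:singlet}
Let $0\le\lambda<\lc$. As $E\to\infty$, the following holds.

\noindent{\rm(a)} For $\g=\su(2)$ and $d=2$,
$$
\cN_0(E)\sim\frac{E^3}{24}\sum_{j=0}^\infty\frac1{(4j+2-\lambda)^2}\,.
$$
{\rm(b)} For $(\g,d)=(\su(2),3)$ and $(\su(3),2)$, respectively,
$$
\cN_0(E)\sim\frac{E^{9/2}\ln E}{5040\,\pi}\,,\qquad\cN_0(E)\sim\frac{E^6\ln E}{1536\cdot6!}\,.
$$
{\rm(c)} In all other cases $(\g,d+1)$ is classical and
$$
\cN_0(E)\sim\frac{2^q\,J_{d+1}\,E^{3(n-q)/4}}{|G|\,(4\pi)^{n/2}\,\Gamma(\frac{3(n-q)}4+1)}\,.
$$
\end{theorem}

\begin{proof}
The heat trace in the invariant subspace equals
\begin{equation}\label{Z0}
Z_0(t)=h^{-n}\int_G\int_{\g^d}k_h(X,gX)\,\D X\,\D g\,.
\end{equation}
We begin with (b) and (c), where $(\g,d+1)$ is logarithmic or classical; $\ell(h)$ will refer to this pair. We write $[A,X]:=([A,X_i])_i$, so that
$$
V_{d+1}(A,X)=V(X)+|[A,X]|^2 .
$$
Fix $a_0>0$ so small that the exponential map is a diffeomorphism near $\{|A|\le a_0\}$ and $|e^AX-X|\ge\frac12|[A,X]|$ holds there. Let $U:=\{e^A:\ |A|<a_0\}$.

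In the part of (\ref{Z0}) with $g\in U$ we put $g=e^{2hA}$. Then $\D g=|G|^{-1}(2h)^q\,\mathcal J(2hA)\,\D A$, where $\mathcal J$ is smooth and $\mathcal J(0)=1$. Define
$$
f_h(A,X):=(4\pi)^{n/2}\mathcal J(2hA)\,k_h(X,e^{2hA}X)\quad\text{for }2h|A|<a_0\,,
$$
and $f_h:=0$ otherwise. By Lemma~\ref{le:kernel} and the choice of $a_0$, this function on $\g^{d+1}$ satisfies condition (i) of Lemma~\ref{le:int}. In the regime of condition (ii) we have
$$
y:=(e^{2hA}X-X)/h=2[A,X]+O\bigl(h|A|\,|[A,X]|\bigr)=2[A,X]+o(1)\,.
$$
Thus $y$ stays bounded, and (\ref{FK}) with (\ref{freeze}) gives $f_h-e^{-V_{d+1}}\to0$. The contribution of $U$ to $Z_0(t)$ is consequently asymptotic to
\begin{equation}\label{near}
\frac{2^qJ_{d+1}}{|G|\,(4\pi)^{n/2}}\;h^{q-n}\,\ell(h)\,.
\end{equation}

Next we show that $G\setminus U$ contributes less. The function
$$
\rho(g,X):=V(X)^{1/4}+h|X|+|gX-X|/h
$$
is homogeneous of degree one in $X$, and $k_h(X,gX)\le C(1+\rho)^{-n-1}$. It therefore suffices to prove that the set $\Omega_h:=\{(g,X):\ g\notin U,\ \rho\le1\}$ has measure $o(h^q\ell(h))$. We introduce the sets
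$$
\Sigma_h(X):=\{g\in G:\ |gX-X|\le h\}\,,\qquad\mathcal E_h(X):=\{A\in\g:\ h^2|A|^2+|[A,X]|^2\le1\}\,.
$$
Cover $G$ by finitely many left translates of a neighbourhood $U_1$ of the identity with $U_1^{-1}U_1\subset U$. If $g,g'\in\Sigma_h(X)$ lie in the same translate, then $g'^{-1}g=e^A$ with $|A|<a_0$ and $|[A,X]|\le4h$. Hence the Haar measure of $\Sigma_h(X)$ is at most $Ch^q\vol\mathcal E_h(X)$. Let $B_h$ be the set of those $X$ with $V(X)\le1$ and $h|X|\le1$ for which $\Sigma_h(X)\not\subset U$. We have shown that
\begin{equation}\label{far}
h^{-q}\operatorname{meas}\Omega_h\le C\int_{B_h}\vol\mathcal E_h(X)\,\D X\,.
\end{equation}

In the classical case we use $\mathcal E_h\subset\mathcal E_0$ and
$$
\int_{V\le1}\vol\mathcal E_0(X)\,\D X\le\vol\{V_{d+1}\le2\}<\infty\,.
$$
Almost every $X$ has trivial stabilizer in $G$. Indeed, if $X_1\in\ft$ is annihilated by no root, the stabilizer lies in $T$, and it is trivial when all root components of $X_2$ are nonzero. By compactness of $G\setminus U$, such an $X$ does not belong to $B_h$ for small $h$. So (\ref{far}) tends to zero by dominated convergence.

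In the logarithmic case $\g=\su(N)$ with $N=2$ or $3$. Given $X\in B_h$, take $g\in\Sigma_h(X)\setminus U$ and lift it to a matrix $\tilde g\in SU(N)$. The distance of $\tilde g$ from the scalar matrices is bounded below, and the commutators of $\tilde g$ and $\tilde g^*$ with $X$ are $O(h)$. The traceless part of either $\tilde g-\tilde g^*$ or $i(\tilde g+\tilde g^*)$ is therefore an element $A_0\in\g$ with $c\le|A_0|\le C$ and $|[A_0,X]|\le Ch$. It follows that the ellipsoid $\mathcal E_h(X)$ has a semiaxis of length at least $c/h$, so a fixed fraction of its volume lies in $\{|A|\ge c/2h\}$. Then (\ref{far}) is at most
$$
C\vol\bigl\{(A,X):\ V_{d+1}\le2,\ c/2h\le|(A,X)|\le2/h\bigr\}\,,
$$
which is bounded by Proposition~\ref{pr:vol}, and hence is $o(\ell(h))$.

Thus $Z_0(t)$ is asymptotic to (\ref{near}), which proves (c). To get (b), note that $|G|$ is the product of $\kappa$, the volume of $T$ and the order of the Weyl group. This gives $|G|=8\pi^2$ for $\su(2)$ and $|G|=256\pi^5/\sqrt3$ for $\su(3)$. By (\ref{J}), the expression (\ref{near}) then equals
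$$
\frac3{512\sqrt\pi}\,t^{-9/2}|\ln t|\qquad\text{and}\qquad\frac1{1536}\,t^{-6}|\ln t|\,,
$$
respectively, and Karamata's theorem yields (b).

In case (a) the whole group contributes. Here $G=SO(3)$, and on class functions its Haar measure is $\pi^{-1}(1-\cos\varphi)\,\D\varphi$, where $\varphi\in[0,\pi]$ is the angle of the rotation $g_\varphi$ about $\ft$. The substitution $X=z/h+hy$ with $z\in\ft^2$ and $y\in\fm^2$ turns (\ref{Z0}) into
$$
Z_0(t)=\frac{t^{-3}}\pi\int_0^\pi\!\int_{\ft^2}\!\int_{\fm^2}(1-\cos\varphi)\,k_h(X,g_\varphi X)\,\D y\,\D z\,\D\varphi\,.
$$
As before, $V(X)\ge Q_z(y)$ and $h|X|\ge|z|$. The space $\fm^2$ splits into two rotation-invariant planes, with $Q_z=0$ on one and $Q_z=|z|^2|\cdot|^2$ on the other. By Lemma~\ref{le:kernel} the integrand is at most
$$
C_M\,\varphi^2e^{-c\varphi^2|y|^2}(1+Q_z(y))^{-M}(1+|z|)^{-M}.
$$
The integral of this function over $y$ does not exceed
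$$
C\min\{\varphi^{-2},|z|^{-2}\}(1+|z|)^{-M}\le C\varphi^{-1/2}|z|^{-3/2}(1+|z|)^{-M},
$$
which is integrable in $(\varphi,z)$. By (\ref{FK}) and (\ref{osc}), $k_h(X,g_\varphi X)$ tends to $e^{\lambda|z|}p_z(y,g_\varphi y)$. Separating the directions $\ft^2$, the free plane and the oscillator plane, we find
$$
\int_{\fm^2}p_z(y,g_\varphi y)\,\D y=\frac1{4\pi}\cdot\frac1{2(1-\cos\varphi)}\cdot\frac1{2(\cosh2|z|-\cos\varphi)}\,.
$$
Finally, we integrate over $\varphi$ and $z$ to obtain
$$
\lim_{t\to0}t^3Z_0(t)=\frac1{16\pi}\int_{\R^2}\frac{e^{\lambda|z|}}{\sinh2|z|}\,\D z=\frac14\sum_{j=0}^\infty\frac1{(4j+2-\lambda)^2}\,,
$$
and (a) follows.
\end{proof}

\begin{remark}
The coupling enters the leading term only in parts (a) of the two theorems. In those cases most states lie so far out in the valleys that the transverse motion is quantized. In Theorem~\ref{th:singlet}(a) the numbers $4j+2$ are the rotation-invariant levels of the transverse oscillator. The lowest one is $\lc=2$, and the coefficient diverges like $(\lc-\lambda)^{-2}$ as the transition is approached.
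\end{remark}

\begin{thebibliography}{99}

\bibitem{AW01a} P.~Austing, J.F.~Wheater: The convergence of Yang--Mills integrals, \emph{JHEP} \textbf{02} (2001), 028.

\bibitem{AW01b} P.~Austing, J.F.~Wheater: Convergent Yang--Mills matrix theories, \emph{JHEP} \textbf{04} (2001), 019.

\bibitem{BGT87} N.H.~Bingham, C.M.~Goldie, J.L.~Teugels: \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BL06} M.~Boyarchenko, S.~Levendorskii: Beyond the classical Weyl and Colin de Verdi\`ere's formulas for Schr\"odinger operators with polynomial magnetic and electric fields, \emph{Ann. Inst. Fourier} \textbf{56} (2006), 1827--1901.

\bibitem{BLM04} K.~Broderix, H.~Leschke, P.~M\"uller: Continuous integral kernels for unbounded Schr\"odinger semigroups and their spectral projections, \emph{J. Funct. Anal.} \textbf{212} (2004), 287--323.

\bibitem{CFL25} E.A.~Carlen, R.L.~Frank, S.~Larson: A Jensen inequality for partial traces and applications to partially semiclassical limits, arXiv:2502.09160.

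\bibitem{dWLN89} B.~de Wit, M.~L\"uscher, H.~Nicolai: The supermembrane is unstable, \emph{Nucl. Phys. B} \textbf{320} (1989), 135--159.

\bibitem{EB12} P.~Exner, D.~Barseghyan: Spectral estimates for a class of Schr\"odinger operators with infinite phase space and potential unbounded from below, \emph{J. Phys. A} \textbf{45} (2012), 075204.

\bibitem{Fe83} C.~Fefferman: The uncertainty principle, \emph{Bull. Amer. Math. Soc.} \textbf{9} (1983), 129--206.

\bibitem{Ho82} J.~Hoppe: \emph{Quantum Theory of a Massless Relativistic Surface and a Two-Dimensional Bound State Problem}, PhD thesis, MIT, 1982.

\bibitem{KNT07} N.~Kawahara, J.~Nishimura, S.~Takeuchi: High temperature expansion in supersymmetric matrix quantum mechanics, \emph{JHEP} \textbf{12} (2007), 103.

\bibitem{KS98} W.~Krauth, M.~Staudacher: Finite Yang--Mills integrals, \emph{Phys. Lett. B} \textbf{435} (1998), 350--355.

\bibitem{Lu83} M.~L\"uscher: Some analytic results concerning the mass spectrum of Yang--Mills gauge theories on a torus, \emph{Nucl. Phys. B} \textbf{219} (1983), 233--261.

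\bibitem{RS75} M.~Reed, B.~Simon: \emph{Methods of Modern Mathematical Physics, II. Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Ro82} D.~Robert: Comportement asymptotique des valeurs propres d'op\'erateurs du type Schr\"odinger \`a potentiel ``d\'eg\'en\'er\'e'', \emph{J. Math. Pures Appl.} \textbf{61} (1982), 275--300.

\bibitem{Si83a} B.~Simon: Some quantum operators with discrete spectrum but classically continuous spectrum, \emph{Ann. Phys.} \textbf{146} (1983), 209--220.

\bibitem{Si83b} B.~Simon: Nonclassical eigenvalue asymptotics, \emph{J. Funct. Anal.} \textbf{53} (1983), 84--98.

\bibitem{Si22} B.~Simon: Twelve tales in mathematical physics: an expanded Heineman prize lecture, \emph{J. Math. Phys.} \textbf{63} (2022), 021101.

\bibitem{So85} M.Z.~Solomyak: Asymptotic behavior of the spectrum of the Schr\"odinger operator with nonregular homogeneous potential, \emph{Mat. Sb.} \textbf{127} (1985), 21--39.

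\end{thebibliography}

\end{document}
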